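\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathcal{F}}
\newcommand{\rev}[1]{\overline{#1}}

\title{Minimum Height Drawings of Ordered Trees:\\
A Short Proof of Polynomial-Time Solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The height of a drawing of a tree in the plane is the largest number of its
points on one vertical line. Ophelders and Parsa (SoCG 2022) proved that a
drawing of minimum height, with prescribed cyclic orders at the vertices, can be
found in polynomial time. We give a short, self-contained proof of their
theorem, including its version for spine disks and skew spine disks. The
algorithm is a dynamic program with four rules. Much of the earlier proof serves
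to determine which sub-trees of small height are attached through the boundary
of a sub-problem. We show that this need not be determined. All such sub-trees
can be absorbed into the sub-problem, and doing so is compatible with the
operations that assemble an optimal drawing.
\end{abstract}

\section{Introduction}

An \emph{ordered tree} is a tree together with a cyclic order of the edges at
every vertex. A \emph{drawing} embeds the tree in the plane so that these orders
appear clockwise, and its \emph{height} is the maximum number of points that it
shares with a vertical line. We want a drawing of minimum height. Edges may bend
back and forth, and sometimes they have to bend~\cite{OP22}.

Without the cyclic orders and the ban on crossings, the task becomes min-cut
linear arrangement. Yannakakis~\cite{Yan85} solved that problem for trees in
polynomial time, while Monien and Sudborough~\cite{MS88} proved it NP-hard for
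edge-weighted trees. For plane graphs, minimizing the height is equivalent to
computing homotopy height~\cite{CMO18}, which measures how long a curve must
become in order to sweep a surface~\cite{CL09}. That problem lies in NP and has
an $O(\log n)$-approximation~\cite{CMO18,HNSS16}. Trees correspond to cellular
decompositions with one vertex. See~\cite{BB20,BCEMO19} for other notions of the
height of a drawing.

Ophelders and Parsa~\cite{OP22} gave the first polynomial-time algorithm for
ordered trees. They state their theorem for \emph{spine disks} and \emph{skew
spine disks}, which are trees with certain edges pinned to the left and right
sides of the drawing. Their proof has two parts. The first decomposes a drawing
by a long case analysis, using a system of simplification moves and a lemma
from~\cite{CMO18} on pausing a sweep at a shortest cut. The second bounds the
number of sub-problems. It selects an optimal drawing by a lexicographic quality
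measure, breaks ties by a second measure, and then characterizes the disks that
occur in that drawing.

In this paper we reprove their theorem (Theorem~\ref{t:main}) without pausing,
quality measures, or a characterization of the disks of an optimal drawing. Our
decomposition has two cases, and the second part becomes a short induction. The
proof uses no result from the literature, but it does use earlier ideas.
From~\cite{OP22} we take local disks, the balancing of vertices, the use of the
first and last move, the drawing of a sub-tree in a small bubble, exposed
heights, and light edges, including the observation that sub-trees hanging
inside a disk are light. Following a path between the two ends of a layout is an
older device from the study of tree layouts; see, e.g.,~\cite{CMST85,EST94}. The
new step is to absorb all light sub-trees at once and to carry the decomposition
over to the resulting disks.

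\section{Background and terminology}

\subsection{Drawings and local disks}

\paragraph{Local disks.}
Fix an ordered tree $T$ with at least one edge. To model pinned edges, we allow
$T$ to have \emph{dangling} edges, which have only one endpoint. Let $n$ be the
total number of vertices and edges. We identify a sub-tree with its nonempty
vertex set $S$. An edge is \emph{internal} to $S$ if it has two endpoints in
$S$, and a \emph{boundary edge} of $S$ if it has exactly one. Boundary edges are
directed away from $S$. Contracting $S$ to a point gives them a clockwise cyclic
order.

A \emph{local disk}, or \emph{disk}, is a triple $D=(S,L,R)$, where $L$ and $R$
are sequences such that $\rev{L}R$ lists the boundary edges of $S$ in this
cyclic order. Here the bar denotes reversal. The members of $L$ and $R$ are the
\emph{left} and \emph{right edges}, and we put $m(D)=\max\{|L|,|R|\}$. If both
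sequences are nonempty, they are determined by their underlying sets.

\paragraph{Drawings.}
A \emph{drawing} of $D$ is an embedding of $S$, with its internal and boundary
edges, in a vertical strip. It respects the cyclic orders and meets the sides of
the strip exactly in the free ends of the boundary edges. From top to bottom,
these ends form the sequence $L$ on the left side and $R$ on the right side. As
in~\cite{OP22}, drawings are piecewise linear and have no vertical segments. Let
$h(D)$ be the minimum height of a drawing of $D$. Clearly $h(D)\ge m(D)$.

A \emph{bend} is an interior point of an edge at which the $x$-coordinate has a
local extremum. Vertices and bends are called \emph{moves}. We assume that moves
have distinct $x$-coordinates. This is no restriction: moves on one vertical
line can be shifted apart, placing first those that reduce the number of
crossings. The height is then attained on a vertical line that avoids all moves,
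and we count crossings only on such lines. To the left of the first move, a
drawing consists of one $x$-monotone arc from each left edge. The symmetric
statement holds to the right of the last move.

\paragraph{Paired disks.}
A \emph{pair} consists of a left edge and a right edge at the same vertex of
$S$. At each vertex we form as many disjoint pairs as possible, and we call the
remaining boundary edges \emph{spare}. A disk is \emph{paired} if it has at most
one spare left edge and at most one spare right edge. If a paired disk has $b$
pairs, then $m(D)=b$ if it has no spare edge, and $m(D)=b+1$ otherwise. In any
drawing, each pair is a curve across the strip, so it meets every vertical line
in the strip.

In a spine disk of~\cite{OP22}, the left edges are matched bijectively to right
edges at the same vertices, and a skew spine disk has one further boundary edge.
Both are therefore paired. So is an ordered tree with no boundary edges.

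\subsection{Turns and joins}

A \emph{turn} moves the first edge of one of the sequences $L,R$ to the front of
the other, or the last edge of one to the end of the other. The inverse of a
turn is a turn. Next, let
\[
  D_1=(S_1,\;L_1,\;A_1\,e\,B_1) \qquad\text{and}\qquad
  D_2=(S_2,\;A_2\,e\,B_2,\;R_2)
\]
be disks whose sub-trees are disjoint and connected by the edge $e$. If at least
one of $A_1,A_2$ is empty and at least one of $B_1,B_2$ is empty, their
\emph{join} is the disk
\[
  (S_1\cup S_2,\;A_2L_1B_2,\;A_1R_2B_1).
\]
We use this notation for all joins. See Figure~\ref{f:ops}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9]
  \draw (1,0) rectangle (2.6,1.2); \node at (1.8,.6) {$D'$};
  \draw[line width=2pt] (0,.35)--(1,.35) (2.6,.6)--(3.4,.6);
  \draw (1,.95)--(.7,.95) arc (270:90:.325) -- (3.4,1.6);
  \begin{scope}[xshift=6cm]
    \draw (.8,.55) rectangle (2.2,1.75); \node at (1.5,1.15) {$D_1$};
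    \draw (3.2,-.15) rectangle (4.6,1.05); \node at (3.9,.45) {$D_2$};
    \draw (2.2,.8)--node[above=-2pt]{$e$}(3.2,.8);
    \draw[line width=2pt] (0,1.15)--(.8,1.15) (2.2,1.5)--(5.4,1.5)
                          (0,.1)--(3.2,.1) (4.6,.45)--(5.4,.45);
    \node[left] at (0,1.15) {$L_1$};   \node[left] at (0,.1) {$B_2$};
    \node[right] at (5.4,1.5) {$A_1$}; \node[right] at (5.4,.45) {$R_2$};
  \end{scope}
\end{tikzpicture}
\caption{A turn (left), and a join in which $A_2$ and $B_1$ are empty (right).
Thick lines are bundles of edges.}
\label{f:ops}
\end{figure}

\begin{lemma}\label{l:ops}
If $D$ has a single vertex, then $h(D)=m(D)$. If $D$ arises from $D'$ by a turn,
then $h(D)\le h(D')+1$. If $D$ is the join of $D_1$ and $D_2$, then
\[
  h(D)\le\max\{\,h(D_1)+|A_2B_2|,\;h(D_2)+|A_1B_1|\,\}.
\]
\end{lemma}

\begin{proof}
For a single vertex, use straight edges. For a turn, give the moved edge one new
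bend and lead it above or below the whole drawing of $D'$. For a join, place a
drawing of $D_1$ to the left of a drawing of $D_2$. Lead the edges of $A_2$ and
$B_2$ horizontally above and below $D_1$, and those of $A_1$ and $B_1$ above and
below $D_2$. The two halves fit together because
$A_2A_1eB_1B_2=A_1A_2eB_2B_1$.
\end{proof}

\section{Overview of the algorithm}

We first show that every paired disk has an optimal drawing that is built from
single vertices by turns and joins, passing only through paired disks or through
one intermediate disk between two turns (Proposition~\ref{p:decomp}). This gives
a recurrence, but there can be exponentially many paired disks.

Suppose that we aim for height $H$, and that the sub-tree beyond a boundary edge
of $D$ can be drawn in height $\theta=H-m(D)+1$. Then that sub-tree fits next to
$D$, beside the other boundary edges. Absorbing all such sub-trees gives a disk
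$D^\theta$. It need not be paired, but it is described by a constant number of
parameters (Lemma~\ref{l:core}). The threshold $\theta$ never increases as the
recurrence descends, and absorption preserves turns and joins or makes them
unnecessary. Hence the recurrence can be evaluated on the disks $D^\theta$
(Proposition~\ref{p:complete}).

\section{Simplifying the drawings}

\begin{lemma}\label{l:simple}
Every paired disk has an optimal drawing with the following properties.
\begin{enumerate}
\item[(S1)] At each vertex, the numbers of edges that leave it to the left and
to the right differ by at most one.
\item[(S2)] The first move is not a bend of a left edge, and the last move is
not a bend of a right edge.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that at least two more edges leave a vertex $u$ to the right than to the
left. Reroute the topmost of those leaving to the right, close to $u$, so that
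it leaves to the left, bends, and passes above $u$. Only lines just left of $u$
gain crossings. They gain two, so they have no more crossings than the lines
just right of $u$. Repeating this step and its mirror image gives (S1).

Among the optimal drawings satisfying (S1), take one with the fewest bends.
Suppose that its first move $s$ is a bend of a left edge. Replace the part of
this edge between $s$ and its free end by an $x$-monotone arc from $s$ to the
left side, running between the monotone arcs that are already there. The old
part met every vertical line left of $s$, so the height does not increase. We
still have a drawing of the same disk: if $R$ is nonempty, then $R$ and the
cyclic order determine $L$, and otherwise $|L|\le1$. But there are now fewer
bends, a contradiction. The last move is treated symmetrically.
\end{proof}

\section{Decomposing paired disks}

\begin{proposition}[Decomposition]\label{p:decomp}
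Let $D=(S,L,R)$ be a paired disk with $b$ pairs and $|S|\ge2$, and let
$H\ge h(D)$. Then one of the following holds.
\begin{enumerate}
\item[(a)] $D$ is the join of paired disks $D_1,D_2$, and there are $b_1,b_2$
with $b_1+b_2=b$ such that
\[
  |A_iB_i|=b_i,\qquad m(D_i)=b_i+1,\qquad h(D_i)\le H-b_{3-i}\qquad(i=1,2).
\]
\item[(b)] For some $k\in\{1,2\}$, $D$ arises by $k$ turns from a paired disk
$D'$ with $m(D')=m(D)$ and $h(D')\le H-k$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a drawing as in Lemma~\ref{l:simple}. Let $s$ be the free end of the spare
left edge if there is one, and the first move otherwise. Let $t$ be the free end
of the spare right edge if there is one, and the last move otherwise. Then
$s\ne t$, as $|S|\ge2$. Let $P$ be the path from $s$ to $t$ in the drawn tree.

\paragraph{Case 1) $P$ contains a segment of an internal edge $e$.}
Choose a point $p$ inside that segment. It divides the drawn tree into a part
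containing $s$ and a part containing $t$. Let $S_1$ and $S_2$ be their
respective vertex sets, and let $b_i$ be the number of pairs at vertices of
$S_i$. A spare left edge is attached to $S_1$, and a spare right edge to $S_2$.

Keep the part containing $s$, prolong $e$ from $p$ along $P$ to $t$, and discard
everything to the right of $t$. This shortens only monotone ends of right edges.
We obtain a drawing of a disk $D_1=(S_1,L_1,A_1eB_1)$ in which the old boundary
edges keep their sides and their order. Its boundary consists of $b_1$ pairs,
the right edge $e$, and possibly one more left edge. So $D_1$ is paired,
$|A_1B_1|=b_1$, and $m(D_1)=b_1+1$.

Each of the $b_2$ pairs at $S_2$ has a crossing with every vertical line of the
new strip that the drawing of $D_1$ does not use. This is clear if $P$ contains
no segment of the pair. Otherwise $t$ is a bend of the pair, which by (S2) lies
on its left edge. The part of that edge between $t$ and its free end is then
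unused and spans the new strip. Thus $h(D_1)\le H-b_2$. Symmetrically, we obtain
a paired disk $D_2=(S_2,A_2eB_2,R_2)$ with $|A_2B_2|=b_2$, $m(D_2)=b_2+1$, and
$h(D_2)\le H-b_1$.

It remains to check that $D$ is the join of $D_1$ and $D_2$. This is immediate
if $e$ is the only boundary edge of $D_1$ or of $D_2$. Otherwise $L_1$ and $R_2$
are nonempty. Contracting $e$ shows that the cyclic order of the boundary edges
of $D$ is
\[
  \rev{L_1}\;A_1\;\rev{A_2}\;R_2\;\rev{B_2}\;B_1 .
\]
These six blocks consist alternately of left and right edges. Since the left
edges of $D$ are cyclically consecutive, one of $A_1,A_2$ is empty and one of
$B_1,B_2$ is empty. So the join exists. It has the same nonempty sets of left
and right edges as $D$, and hence equals $D$. This proves~(a).

\paragraph{Case 2) $P$ contains no segment of an internal edge.}
Then $P$ lies in the union of a vertex $u$ and the boundary edges at $u$. By
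(S2), the point $s$ is $u$, the end of a spare left edge at $u$, or a bend of a
right edge at $u$. The possibilities for $t$ are symmetric.

Suppose that $s=u$. Let $u$ have $\lambda$ left edges and $\rho$ right edges,
and let $j$ edges leave $u$ to the left. As $u$ is the first move, these $j$
edges are left edges without bends. There is no spare left edge, so
$j\le\lambda\le\rho$. Since $u$ also has an internal edge, (S1) gives
$\lambda+\rho+1\le\deg u\le 2j+1$, and so $j=\lambda=\rho$. Thus $u$ has no
spare edge and no left edge with a bend, which leaves no possibility for
$t\ne u$. Hence $s\ne u$, and symmetrically $t\ne u$.

The points $s$ and $t$ are not both ends of spare edges, since those edges would
form a pair at $u$. By symmetry, assume that $s$ is a bend of a right edge $f$.
Discard everything to the left of $s$, and remove the arc of $f$ between $s$ and
its free end. Now $f$ is a left edge ending at $s$. The removed arc spans the
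new strip, so the new drawing has height at most $H-1$. The rest of the drawing
is connected, so it lies entirely below or entirely above that arc. Therefore
$f$ was the first right edge and is now the first left edge, or it was the last
and is now the last. So the new disk differs from $D$ by a turn.

If $t$ is the end of a spare right edge, the new disk has a spare left edge at
$u$ instead, and (b) holds with $k=1$. Otherwise $t$ is a bend of a left edge at
$u$, and it is still the last move. Apply the mirrored operation at $t$. The
height drops to at most $H-2$, and every vertex again has as many left edges and
as many right edges as in $D$. So (b) holds with $k=2$.
\end{proof}

\section{Absorbing light sub-trees}

Let $e$ be a directed edge that is not dangling, and let $T_e$ be the component
of $T-e$ into which it points. If no dangling edge is attached to $T_e$, the
\emph{exposed height} of $e$ is
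\[
  w(e)=h(T_e,e,\emptyset)=h(T_e,\emptyset,e)\ge1 ;
\]
the two heights agree by a rotation through $180^\circ$. For all other directed
edges, including the dangling ones, put $w(e)=\infty$. For an integer $\theta$,
call $e$ \emph{$\theta$-light} if $w(e)\le\theta$.

For a sub-tree $S$, let $S^\theta$ be the union of $S$ and the sub-trees $T_e$
over all $\theta$-light boundary edges $e$ of $S$. For a disk $D=(S,L,R)$, let
$D^\theta$ be the disk on $S^\theta$ obtained by deleting the $\theta$-light
edges from $L$ and $R$. No new boundary edges appear. Hence
$m(D^\theta)\le m(D)$, and $(D^{\theta'})^\theta=D^\theta$ whenever
$\theta'\le\theta$.

\begin{lemma}\label{l:absorb}
\begin{enumerate}
\item[(i)] If $w(e)$ is finite and $f$ is an edge of $T_e$ directed away from
$e$, then $w(f)\le w(e)$.
\item[(ii)] Every disk $D$ satisfies
$h(D^\theta)\le\max\{h(D),\,\theta+m(D)-1\}$.
\end{enumerate}
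\end{lemma}

\begin{proof}
For (i), take an optimal drawing of $(T_e,e,\emptyset)$, and keep only $T_f$ and
the path from $T_f$ to the free end of $e$. For (ii), absorb the light edges one
at a time. Absorbing a left edge $e$ is the join of $(T_e,\emptyset,e)$ with the
current disk, and in this join $|A_1B_1|=0$ and $|A_2B_2|\le m(D)-1$. Right
edges are symmetric. Now apply Lemma~\ref{l:ops}.
\end{proof}

The \emph{core} of a disk with at least one boundary edge is the smallest
sub-tree of $S$ to which all its boundary edges are attached.

\begin{lemma}\label{l:core}
Let $D=(S,L,R)$ be a paired disk with core $K$. Then $K$ has at most four
leaves, and $S^\theta=K^\theta$ for every $\theta\ge h(D)-m(D)+1$.
\end{lemma}

\begin{proof}
Fix an optimal drawing, and choose one pair at each vertex that has one. The
chosen pairs are disjoint curves across the strip, so they are ordered from top
to bottom. The path in $S$ from the vertex of the top pair to the vertex of the
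bottom pair meets each of these curves, and it can do so only at its vertex.
Hence $K$ is spanned by the ends of this path, if there are pairs, and the
endpoints of at most two spare edges.

Let $f$ be a boundary edge of $K$ that is internal to $S$. No boundary edge of
$D$ is attached to $T_f$, so $T_f\subseteq S$ and $T_f$ has no dangling edge.
Choose a boundary edge $a$ of $D$, spare if possible. Keep only $T_f$ and the
path from $T_f$ to the free end of $a$. This is a drawing of $T_f$ with $f$ as
its only boundary edge, and there are $m(D)-1$ pairs of which it uses no edge.
So $w(f)\le h(D)-m(D)+1\le\theta$. Thus $K^\theta$ contains $S$. The remaining
boundary edges of $K$ are exactly those of $S$, so $K^\theta=S^\theta$.
\end{proof}

\section{The dynamic program}

Let $\F$ be the set of all disks, paired or not, whose vertex set is $K^\theta$
for some integer $\theta$ and some sub-tree $K$ with at most five leaves. There
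are $O(n^5)$ choices of $K$, and $O(n)$ essentially different choices of
$\theta$. The cyclic order of the boundary edges can be cut into $\rev L$ and
$R$ in $O(n^2)$ ways. So $|\F|=O(n^8)$.

For $D\in\F$, let $g(D)$ be the least bound that can be derived from the
following rules, using only disks of $\F$. If there is none, let $g(D)=\infty$.
\begin{enumerate}
\item[(R1)] $g(D)\le m(D)$ if $D$ has a single vertex.
\item[(R2)] $g(D)\le g(D')+1$ if $D$ arises from $D'$ by a turn.
\item[(R3)] $g(D)\le\max\{g(D_1)+|A_2B_2|,\;g(D_2)+|A_1B_1|\}$ if $D$ is the
join of $D_1$ and $D_2$.
\item[(R4)] $g(D^\theta)\le\max\{g(D),\;\theta+m(D)-1\}$ for every integer
$\theta$.
\end{enumerate}
By Lemmas~\ref{l:ops} and~\ref{l:absorb}(ii), we have $h(D)\le g(D)$, and a
derivation yields a drawing that meets its bound. The next proposition provides
the converse that we need.

\begin{proposition}\label{p:complete}
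Let $D=(S,L,R)$ be a paired disk, let $H\ge h(D)$ be an integer, and put
$\theta=H-m(D)+1$. Then $D^\theta\in\F$ and $g(D^\theta)\le H$.
\end{proposition}

\begin{proof}
If $D$ has a boundary edge, then $D^\theta\in\F$ by Lemma~\ref{l:core}.
Otherwise $S$ is all of $T$ and there are no dangling edges, so
$S=\{v\}^{\eta}$ for any vertex $v$ and large $\eta$. Again $D^\theta=D\in\F$.

We prove the bound by induction on $H+|S|$. It suffices to find
$\theta'\le\theta$ such that
\begin{equation}\label{e:goal}
  D^{\theta'}\in\F\qquad\text{and}\qquad g(D^{\theta'})\le H .
\end{equation}
Indeed, $D^\theta=(D^{\theta'})^\theta$ and $\theta+m(D^{\theta'})-1\le H$, so
(R4) then finishes the proof. If $|S|=1$, take $\theta'=0$. Then $S^0=S$, and
\eqref{e:goal} follows from (R1). If $|S|\ge2$, apply
Proposition~\ref{p:decomp}.

\paragraph{Case (a).}
Take $\theta'=H-b$, which is at most $\theta$ because $m(D)\le b+1$. For $i=1,2$
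we have $(H-b_{3-i})-m(D_i)+1=\theta'$. So by induction
\[
  D_i^{\theta'}\in\F\qquad\text{and}\qquad g(D_i^{\theta'})\le H-b_{3-i}.
\]
Suppose that $e$ is $\theta'$-light as a boundary edge of $D_1$. By
Lemma~\ref{l:absorb}(i), all edges of $A_2$, $B_2$ and $R_2$ are then
$\theta'$-light as well. Hence $D^{\theta'}=D_1^{\theta'}$, and \eqref{e:goal}
holds. The same argument applies if $e$ is $\theta'$-light as a boundary edge
of~$D_2$.

Otherwise $e$ survives in both disks. Deleting edges keeps empty sequences
empty, so $D^{\theta'}$ is the join of $D_1^{\theta'}$ and $D_2^{\theta'}$. Let
$K_i$ be the core of $D_i$. By Lemma~\ref{l:core}, the vertex set of
$D^{\theta'}$ is $K_1^{\theta'}\cup K_2^{\theta'}=(K_1\cup K_2)^{\theta'}$. The
sub-tree $K_1\cup K_2$ is spanned by $e$ and the core of $D$, if $D$ has one, so
it has at most five leaves. Thus $D^{\theta'}\in\F$. At most $b_i$ edges of
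$A_iB_i$ survive, so (R3) gives $g(D^{\theta'})\le H$.

\paragraph{Case (b).}
Take $\theta'=\theta-k=(H-k)-m(D')+1$. By induction, $(D')^{\theta'}\in\F$ and
$g((D')^{\theta'})\le H-k$. When the $\theta'$-light edges are deleted, a turn
remains a turn, unless the moved edge is deleted, in which case it has no
effect. So $D^{\theta'}$ arises from $(D')^{\theta'}$ by at most $k$ turns.
Turns preserve the vertex set, and hence membership in $\F$. Now (R2) gives
\eqref{e:goal}.
\end{proof}

\begin{theorem}\label{t:main}
An optimal height drawing of a given paired disk can be computed in polynomial
time. In particular, this holds for spine disks, skew spine disks, and ordered
trees.
\end{theorem}

\begin{proof}
Let $T$ be the tree of the input disk $D$, with the boundary edges of $D$ as its
dangling edges. These edges are never light, so $D^\theta=D$ for all $\theta$.
Proposition~\ref{p:complete} with $H=h(D)$ shows that $D\in\F$ and $g(D)=h(D)$.

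Assume first that all finite exposed heights are known, with corresponding
drawings. List $\F$, and compute $g$ row by row, where row $i$ holds the disks
with $i$ vertices. Rule (R4) matters only if it enlarges the vertex set and
$\theta$ is one of the exposed heights. Therefore (R1), (R3) and (R4) give
initial values for a row from the earlier rows, and we can try all their
applications. Rule (R2) stays within the row, and a shortest path computation,
with one arc of length one for each turn, gives the final values. All of this
takes polynomial time.

To obtain the exposed heights, process the directed edges $e$ with
$w(e)<\infty$ in order of increasing $|T_e|$, and run the same procedure on the
paired disk $(T_e,e,\emptyset)$. In that instance $e$ is dangling, so the only
finite exposed heights belong to edges of $T_e$ directed away from $e$. These
have already been computed. Hence $O(n)$ runs suffice.

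Finally, unfold the derivation of $g(D)$, including the drawings used by (R4),
into single vertices, joins and turns. Each internal edge is used for exactly
one join. Each run of consecutive turns is a shortest path among the $O(n^2)$
disks with a given vertex set. The resulting optimal drawing therefore has
$O(n^3)$ moves, and it can be written out in polynomial time.
\end{proof}

\section{Discussion}

The proof uses two families of disks. Paired disks are easy to decompose but are
too numerous, and they serve only to guide the induction. The disks of $\F$ are
few, and we never have to analyze their optimal drawings. We have made no
attempt to lower the exponent of the running time.

The argument depends on unit weights, since a path across the strip must account
for the full cost of each edge that it uses. It depends on $T$ being a tree,
since a single edge must separate a disk. It therefore leaves untouched the
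questions about weighted trees and plane graphs raised in~\cite{OP22}.

\begin{thebibliography}{10}

\bibitem{BB20}
J.~Batzill and T.~Biedl.
Order-preserving drawings of trees with approximately optimal height (and small
width).
\emph{J. Graph Algorithms Appl.}, 24(1):1--19, 2020.

\bibitem{BCEMO19}
T.~Biedl, E.~W. Chambers, D.~Eppstein, A.~de~Mesmay, and T.~Ophelders.
Homotopy height, grid-major height and graph-drawing height.
In \emph{Proc. Graph Drawing}, 2019. arXiv:1908.05706.

\bibitem{CL09}
E.~W. Chambers and D.~Letscher.
On the height of a homotopy.
In \emph{Proc. Canadian Conference on Computational Geometry}, 2009.

\bibitem{CMO18}
E.~W. Chambers, A.~de~Mesmay, and T.~Ophelders.
On the complexity of optimal homotopies.
In \emph{Proc. SODA}, pages 1121--1134, 2018. arXiv:1711.00788.

\bibitem{CMST85}
M.-J. Chung, F.~Makedon, I.~H. Sudborough, and J.~Turner.
Polynomial time algorithms for the min cut problem on degree restricted trees.
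\emph{SIAM J. Comput.}, 14(1):158--177, 1985.

\bibitem{EST94}
J.~A. Ellis, I.~H. Sudborough, and J.~S. Turner.
The vertex separation and search number of a graph.
\emph{Inform. and Comput.}, 113(1):50--79, 1994.

\bibitem{HNSS16}
S.~Har-Peled, A.~Nayyeri, M.~Salavatipour, and A.~Sidiropoulos.
How to walk your dog in the mountains with no magic leash.
\emph{Discrete Comput. Geom.}, 55(1):39--73, 2016.

\bibitem{MS88}
B.~Monien and I.~H. Sudborough.
Min cut is NP-complete for edge weighted trees.
\emph{Theoret. Comput. Sci.}, 58:209--229, 1988.

\bibitem{OP22}
T.~Ophelders and S.~Parsa.
Minimum height drawings of ordered trees in polynomial time: Homotopy height of
tree duals.
In \emph{Proc. SoCG}, volume 224 of LIPIcs, pages 55:1--55:16, 2022.
arXiv:2203.08364.

\bibitem{Yan85}
M.~Yannakakis.
A polynomial algorithm for the min-cut linear arrangement of trees.
\emph{J. ACM}, 32(4):950--988, 1985.

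\end{thebibliography}

\end{document}
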